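\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\lk}{\mathop{\rm lk}\nolimits}
\renewcommand{\phi}{\varphi}

\newtheorem*{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}

\title{Exponentially many finite type invariants of closed links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that closed links with three or more components have at least
$2^{d/3}/d^2$ independent rational Vassiliev invariants of order at most $d$,
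for all large $d$. These invariants are preserved by concordance and are
homogeneous under satellite operations. They are extracted from the necklace
polynomials that the $\gl_N$ weight system assigns to tree diagrams.
\end{abstract}

\maketitle

\section{Introduction}

The growth of the number of Vassiliev invariants with their order is one of the
oldest questions about them (see \cite[Section 2]{Oh} and
\cite[Chapter 14]{CDM}). For knots, it is not known whether this growth is
at least exponential. This paper answers the same question for closed links
with more than two components.

\begin{definition}
A closed $p$-component link is an isotopy class of embeddings of $p$ numbered
oriented circles into $S^3$. We write $V_d(p)$ for the space of $\Q$-valued
Vassiliev invariants of such links of order at most $d$.

A satellite of $L=L_1\cup\dots\cup L_p$ with winding numbers $k_1,\dots,k_p$ is
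a link obtained by replacing each $L_i$ with a knot that lies in a tubular
neighbourhood of $L_i$ and is homologous there to $k_iL_i$.
\end{definition}

The \textit{problem of growth} is the following. Is there a constant $c>1$
such that $\dim V_d(p)\ge c^d$ for all large $d$?

For knots, the best published estimate is Dasbach's \cite{Das}: there are at
least $e^{c\sqrt d}$ primitive invariants for every $c<\pi\sqrt{2/3}$ and
large $d$. Taking products gives a bound of the form $e^{cd/\log d}$ for
$\dim V_d(1)$, and hence for $\dim V_d(p)$. We know of no exponential bound in
the literature for any fixed $p$.

For \textit{string} links with $p\ge2$ the answer is positive, because Milnor's
invariants are of finite type \cite{BN,Lin1} and there are exponentially many
of them. After closure, however, these numbers are defined only modulo the
previous ones, and few polynomials in them were known to survive. Mellor and
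Thurston \cite{MT} showed that all finite type link-homotopy invariants of
links with at most 5 components are polynomials in the linking numbers, and that
this fails for 9 components. Lin \cite{Lin2} gave an example with 6 components.
For fixed $p$, link-homotopy invariants grow only polynomially. For three
components, Akhmet'ev \cite{Akh} found an invariant of order 7 which he proposed
as a higher analogue of the linking number, in connection with Arnold's question
about generalizations of helicity \cite{Arn}. The property needed there is
homogeneity under cabling.

We prove the following

\begin{theorem}
If $p\ge3$, then $\dim V_d(p)\ge 2^{d/3}/d^2$ for all sufficiently large $d$.

More precisely, for large $d$ the space $V_d(3)$ contains at least $2^{d/3}/d^2$
algebraically independent concordance invariants $v$, each of which satisfies
$$
v(L')=(k_1k_2)^{M}k_3^{M'}\,v(L)
$$
for every satellite $L'$ of $L$ with winding numbers $k_1,k_2,k_3$.
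Here $M$ and $M'$ are positive integers depending only on $d$.
\end{theorem}

Our proof uses necklaces, as does the method of Duzhin and Karev \cite{DK}. They replace a
coloured Jacobi diagram by its image under the $\gl_N$ weight system, which for
large $N$ is a polynomial in independent \textit{necklaces}. As they remark,
this weight system is defined for long links and does not descend to closed
ones. We show that certain \textit{non-linear} functions of the necklaces do
descend. A 3-component string link gives a series of necklaces in three colours
(Proposition \ref{prop1}). After dividing by two linking numbers, one can
eliminate a colour, and a large quotient of the resulting two-coloured series
depends only on the closure (Proposition \ref{prop2}). The denominators can be
cleared at a cost linear in the length of the necklace (Proposition
\ref{prop3}). The argument says nothing about $p=1$ and $p=2$, where the
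problem remains open.

Several ingredients are borrowed. The necklace series of a string link is a
form of the tree-level invariant of Habegger and Masbaum \cite{HM}; we define it
through a special expansion, as in \cite{Mas}. The dictionary between necklaces
and special derivations goes back to Drinfeld \cite{Dr}, see also \cite{AT}.
Lemma \ref{solve} refines, in our case, Murasugi's conjecture on the lower
central series of link groups \cite{MaT,Lab}. The use of linking numbers as
multipliers that remove the indeterminacy of Milnor's invariants appears
in \cite{Lin2,Akh}.

\section{Reduction to necklaces}

Let $\Lie=\Lie(x_1,\dots,x_p)$ be the free Lie algebra over $\Q$, completed
with respect to the degree. All ideals are understood to be closed.
A \textit{conjugate} of an element $P$ is an element $e^{\ad v}P$.

A \textit{necklace} is a word in $x_1,\dots,x_p$ taken up to rotation. We
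denote the necklace of a word $w$ by $\tr w$ and extend $\tr$ linearly. A
\textit{Lie necklace} is a linear combination of the elements $\tr(PQ)$, where
$P$ and $Q$ are Lie monomials. Cutting an edge of a tree Jacobi diagram
produces two Lie monomials $P$, $Q$, and the $\gl_N$ weight system sends the
tree to $\tr(PQ)$. Thus Lie necklaces are exactly the images of trees. For
example, the tree with two legs of each of the colours $x$, $y$ gives
$$
\tr([x,y][x,y])=2\tr(xyxy)-2\tr(xxyy).
$$

Define $\partial_i\tr w$ by requiring that $\sum_i x_i\,\partial_i\tr w$ be
the sum of all rotations of $w$. Equivalently, if we replace one occurrence of
$x_i$ in $S$ by a new letter $\xi$ in all possible ways, we obtain
$\tr(\xi\,\partial_iS)$.

\begin{lemma}\label{grad}
The map $S\mapsto(\partial_1S,\dots,\partial_pS)$ is an isomorphism from the
space of Lie necklaces of length $n\ge2$ onto the space of tuples
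$(t_1,\dots,t_p)$ of Lie polynomials of degree $n-1$ with $\sum[t_i,x_i]=0$.
A non-zero Lie necklace of length $n\ge3$, homogeneous in each letter, cannot
contain one letter $n-1$ or $n$ times.
\end{lemma}

\begin{proof}
The identity $\tr([A,B]C)=\tr(A[B,C])$ moves all brackets away from $\xi$, so
$\partial_iS$ is a Lie polynomial. An element $\sum x_it_i$ is invariant under
rotation if and only if it equals $\sum t_ix_i$. Hence gradients satisfy
$\sum[t_i,x_i]=0$, and $(t_i)\mapsto\frac1n\sum\tr(x_it_i)$ is the inverse map.

A homogeneous $S$ containing $x_i$ is proportional to $\tr(x_i\,\partial_iS)$.
In the situation of the last assertion, $i$ can be chosen so that $\partial_iS$
is a Lie polynomial of degree $n-1\ge2$ in one letter. It is then zero.
\end{proof}

A derivation of $\Lie$ is \textit{special} if it has the form
$x_i\mapsto[t_i,x_i]$ and kills $x_1+\dots+x_p$. An automorphism is
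\textit{special} if it sends every $x_i$ to a conjugate and fixes
$x_1+\dots+x_p$. The exponential map is a bijection from special derivations to
special automorphisms \cite[Section 3]{AT}. The centralizer of $x_i$ in $\Lie$
is $\Q x_i$. So, by Lemma \ref{grad}, every special derivation equals
$$
\delta_S:\ x_i\longmapsto[\partial_iS,x_i]
$$
for a unique series $S$ of Lie necklaces containing no terms $\tr(x_i^2)$.
Necklaces of length $n$ correspond to derivations that raise the degree by
$n-1$.

\begin{lemma}\label{straight}
Let $w=x_1+\dots+x_p+(\text{terms of higher degree})\in\Lie$. Then there are
conjugates $X_i$ of $x_i$ such that $X_1+\dots+X_p=w$. They generate $\Lie$
freely.
\end{lemma}

\begin{proof}
Fix, once and for all, a linear way of writing every Lie polynomial of degree
at least 2 as $\sum[v_i,x_i]$, respecting the degree in each letter. Start with
$X_i=x_i$. If $\sum[v_i,x_i]$ is the lowest term of $w-\sum X_i$, replace $X_i$
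by $e^{\ad v_i}X_i$. This raises the degree of the error, so the process
converges. The substitution $x_i\mapsto X_i$ is the identity in degree 1, and
is therefore an automorphism.
\end{proof}

Now let $F$ be the free group on the meridians $\gamma_1,\dots,\gamma_p$ at the
bottom of a string link $\sigma$, with lower central series
$F=F_1\supset F_2\supset\dots$. The zero-framed longitudes $\ell_i$ of $\sigma$
are elements of $\varprojlim F/F_k$. We use three known facts.

\begin{itemize}
\item[(i)] The rule $\gamma_i\mapsto\ell_i\gamma_i\ell_i^{-1}$ defines an
automorphism $A_\sigma$ of $\varprojlim F/F_k$ which fixes
$\gamma_1\cdots\gamma_p$. Stacking of string links corresponds to composition.
The nilpotent quotients of the group of the closure of $\sigma$ are obtained
from $F/F_k$ by imposing $A_\sigma(\gamma_i)=\gamma_i$, and $(\gamma_i,\ell_i)$
is a meridian--longitude pair of its $i$-th component \cite{Mil,HL}.
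\item[(ii)] The coefficients of degree $k$ in the Magnus expansion of $\ell_i$
are Vassiliev invariants of $\sigma$ of order at most $k$ \cite{BN,Lin1}.
\item[(iii)] Let $k\ge2$, and let $t_i\in F_k/F_{k+1}$ be elements of the free
Lie ring with $\sum[t_i,x_i]=0$. Then there is a string link with
$\ell_i\in F_k$ and $\ell_i\equiv t_i \bmod F_{k+1}$ \cite{HL}.
\end{itemize}

The Malcev Lie algebra of $F$ is freely generated by the $\log\gamma_i$. By
Lemma \ref{straight} we can fix free generators
$x_i=g_i(\log\gamma_i)g_i^{-1}$, with $g_i\in\exp\Lie$, whose sum is
$\log(\gamma_1\cdots\gamma_p)$. In these generators $A_\sigma$ is a special
automorphism. We define the \textit{necklace series} $S_\sigma$ by
$$
A_\sigma=\exp\delta_{S_\sigma}.
$$

For a closed link $L$, let $\m(L)$ be the complete rational Malcev Lie algebra
of its group. The logarithms of the meridian and the zero-framed longitude of
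$L_i$ form a commuting pair $(\mu_i,\lambda_i)$ in $\m(L)$, defined up to
simultaneous conjugation. We call it a \textit{peripheral pair}.

\begin{proposition}\label{prop1}
Let $L$ be the closure of $\sigma$, and let $S=S_\sigma$.

{\rm(a)} The terms of length 2 in $S$ are
$\sum_{i<j}\lk(L_i,L_j)\tr(x_ix_j)$. The coefficients of length $n$ are
Vassiliev invariants of $\sigma$ of order at most $n-1$.

{\rm(b)} We have $\m(L)=\Lie/I$, where the ideal $I$ is generated by the elements
$[\partial_iS,x_i]$. The pairs $(x_i,\partial_iS)$ are peripheral.

{\rm(c)} Let $K$ be a Lie necklace of length $n\ge3$ whose derivatives
$\partial_iK$ lie in the free Lie ring. Then there is a string link $\sigma'$
with $S_{\sigma'}=S+K+(\text{longer necklaces})$.
\end{proposition}

\begin{proof}
Put $A=A_\sigma$, $\delta=\delta_S$ and $t_i=\partial_iS$.

(a) The linear part of $t_i$ is that of $\log\ell_i$, which gives the first
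claim. Orders add under multiplication of invariants. So, by (ii), the matrix
entries of $A$ that raise the degree by $k$ have order at most $k$. This
property is preserved by our fixed change of generators and by passing to
$\log A$.

(b) By (i), $\m(L)$ is the quotient of $\Lie$ by the ideal generated by
$(A-1)\Lie$. Each of the operators $A-1$ and $\delta$ is a power series without
constant term in the other. Hence this ideal is generated by $\delta\Lie$, and
so it equals $I$.

Let $h(s)\in\exp\Lie$ be the solution of $h'(s)=e^{s\delta}(t_i)\,h(s)$ with
$h(0)=1$. Then $e^{s\delta}x_i=h(s)x_ih(s)^{-1}$, since both sides satisfy the
same differential equation. Thus $h(1)$ conjugates $x_i$ to $A(x_i)$, and so
does $A(g_i)\ell_ig_i^{-1}$. Neither element has a term $x_i$ in its logarithm,
so they are equal. Modulo $I$ we have $e^{s\delta}t_i\equiv t_i$ and
$A(g_i)\equiv g_i$. Therefore $e^{t_i}\equiv g_i\ell_ig_i^{-1}$, as required.

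(c) By (iii), there is a string link $\tau$ with
$\log A_\tau=\delta_K+(\text{higher terms})$. Stack $\tau$ on $\sigma$ and apply
the Campbell--Hausdorff formula.
\end{proof}

\section{Reduction to two colours}

From now on $p=3$, and the letters are called $x,y,z$. Let $S$ be a series of Lie
necklaces without the terms $\tr(x^2)$, $\tr(y^2)$, $\tr(z^2)$. Denote by $a$
and $b$ its coefficients at $\tr(xz)$ and $\tr(yz)$. For $S=S_\sigma$ these are
$$
a=\lk(L_1,L_3),\qquad b=\lk(L_2,L_3).
$$
In this section the coefficients of $S$ may lie in any commutative $\Q$-algebra
in which $a$ and $b$ are invertible. All constructions commute with
homomorphisms of such algebras. Write
$$
\partial_xS=az+t_1,\qquad \partial_yS=bz+t_2,\qquad \partial_zS=t_3 .
$$
None of the series $t_1,t_2,t_3$ contains the linear term $z$.

For a pair $u=(u_1,u_2)$ of elements of $\Lie(x,y)$, let $D_u$ be the derivation
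$x\mapsto[u_1,x]$, $y\mapsto[u_2,y]$. Adjoin to $\Lie(x,y)$ an element $z$ with
$[P,z]=D_uP$, and let $\rho_u$ be the natural map from $\Lie(x,y,z)$ onto this
semidirect product. Note that $\rho_u(t_i)\in\Lie(x,y)$.

\begin{lemma}\label{solve}
There is a unique pair $u$ such that
\begin{equation}\label{rec}
u_1=a^{-1}\rho_u(t_1),\qquad u_2=b^{-1}\rho_u(t_2).
\end{equation}
For this pair, the kernel of $\rho_u$ is the ideal $I$ generated by
$[\partial_xS,x]$, $[\partial_yS,y]$ and $[\partial_zS,z]$.
\end{lemma}

\begin{proof}
A non-zero Lie monomial other than $z$ contains $x$ or $y$. Hence the part of
degree $k$ in $\rho_u(t_i)$ involves only the parts of $u$ of degree less than
$k$. It also involves only finitely many terms of $t_i$. So (\ref{rec})
determines $u$ recursively.

The kernel $J$ of $\rho_u$ is generated by $r_1=[z+u_1,x]$ and $r_2=[z+u_2,y]$.
By (\ref{rec}), $\partial_xS\equiv a(z+u_1)$ and $\partial_yS\equiv b(z+u_2)$
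modulo $J$. Consequently
$$
[\partial_xS,x]\in ar_1+[J,x],\qquad [\partial_yS,y]\in br_2+[J,y].
$$
The third generator of $I$ is minus the sum of these two, by Lemma \ref{grad}.
Thus $I\subset J$, and $I$ generates $J$ modulo $[J,\Lie]$. Iterating, we find
that $I$ and $J$ agree modulo terms of arbitrarily high degree. Hence $I=J$.
\end{proof}

Put $D=D_u$ and $w=\rho_u(t_3)=ax+by+\cdots$. Since $[t_3,z]\in I$, we have
$Dw=0$. Apply Lemma \ref{straight} to the generators $ax$ and $by$. It gives
free generators $X$, $Y$ of $\Lie(x,y)$, conjugate to $ax$ and $by$, with
$X+Y=w$.

If $X=g(ax)g^{-1}$, then $DX=[(Dg)g^{-1}+gu_1g^{-1},X]$, and similarly for $Y$.
So $D$ is special with respect to $X,Y$, and we can write
$$
D=\delta_H,\qquad H=H_2+H_3+\cdots,
$$
where $H_n$ is a Lie necklace of length $n$ in the two letters $X,Y$. We call
$H$ the \textit{reduction} of $S$.

Here is an example. Let
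$$
S=a\tr(xz)+b\tr(yz)+l\tr(xy)+\nu\tr(z[x,y])+\beta\tr([x,y]^2),
$$
and put $C=[x,y]$. For $a=b=1$, equations (\ref{rec}) give, up to degree 3,
$$
u_1=ly+l\nu C+(2\beta-l\nu^2)[y,C],\qquad
u_2=lx+l\nu C+(2\beta-l\nu^2)[C,x],
$$
while $w=x+y+\nu C$. The terms of degree 1 and 2 contribute
$l\ad w=l\ad(X+Y)$ to $D$. Hence $H_4=(\beta-l\nu^2/2)\tr([X,Y]^2)$. For
general $a$ and $b$, the homogeneity established in Section \ref{denom} turns
the coefficient into
\begin{equation}\label{ex}
\frac{\beta}{a^2b^2}-\frac{l\nu^2}{2a^3b^3}\,.
\end{equation}

\section{Closing up}

Let $\T_n$ be the space of Lie necklaces of length $n$ in $X,Y$. Let
$\s=\prod_{k\ge1}\s_k$ be the Lie algebra of special derivations of
$\Lie(X,Y)$, where $\s_k$ raises the degree by $k$. For $n\ge3$ we identify
$\T_n$ with $\s_{n-1}$ and put
$$
\CC_n=\s_{n-1}\Big/\sum_{i+j=n-1}[\s_i,\s_j].
$$
We will show that the class of $H_n$ in $\CC_n$ is an invariant of the closed
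link. To do so, we describe $D$ without reference to a string link.

\begin{definition}
Let $L$ be a closed 3-component link with $ab\ne0$. A marking of $L$ is a
triple $(X,Y,t)$ of elements of $\m(L)$ such that $X$ is conjugate to $a\mu_1$,
$Y$ is conjugate to $b\mu_2$, and the pair $(t,X+Y)$ is conjugate to
$(\mu_3,\lambda_3)$.
\end{definition}

Let $\phi:\m(L)\to\Q$ be the linking number with $L_3$, and let $\f$ be its
kernel.

\begin{proposition}\label{prop2}
Suppose that $ab\ne0$. Then $L$ has a marking. For every marking $(X,Y,t)$, the
algebra $\f$ is freely generated by $X,Y$, and $P\mapsto[P,t]$ is a special
derivation of $\f$. For $n\ge3$, the class $h_n(L)\in\CC_n$ of its component in
$\s_{n-1}$ does not depend on the marking.

If $L$ is the closure of $\sigma$, and $H$ is the reduction of $S_\sigma$,
then $h_n(L)$ is the class of $H_n$.
\end{proposition}

\begin{proof}
Choose any $\sigma$ with closure $L$. By Proposition \ref{prop1}(b) and Lemma
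\ref{solve}, $\m(L)$ is the semidirect product of $\f=\Lie(x,y)$ and $\Q z$.
The triple $(X,Y,z)$ of the previous section is a marking, and its derivation is
$D=\delta_H$. It remains to compare this marking with an arbitrary one,
$(X',Y',t')$.

Inner automorphisms of $\m(L)$ preserve $\f$. They take markings to markings
without changing the expression of the derivation in terms of the generators.
So we may assume that $t'=z$ and $X'+Y'=X+Y$.

We have $X'=e^{\ad v}X$ for some $v\in\m(L)$. The element $X$ commutes with a
conjugate $\lambda$ of $\lambda_1$, and $\phi(\lambda)=a\ne0$. Replacing $e^v$
by $e^ve^{-\phi(v)\lambda/a}$, we may assume that $v\in\f$. The same applies to
$Y'$, because $\phi(\lambda_2)=b\ne0$.

Therefore $X\mapsto X'$, $Y\mapsto Y'$ defines a special automorphism
$g=e^\delta$ of $\f$, with $\delta\in\s$. In particular, $X',Y'$ are free
generators. The expression of $D$ in $X',Y'$ is the same as the expression of
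$$
g^{-1}Dg=D-[\delta,D]+\tfrac12[\delta,[\delta,D]]-\cdots
$$
in $X,Y$. This is a special derivation, and in each degree it differs from $D$
by a sum of commutators in $\s$.
\end{proof}

\section{Clearing the denominators}\label{denom}

Fix $n\ge4$ and put $M=\lfloor3n/2\rfloor-1$. For a linear functional $\theta$
on $\CC_n$, define an invariant of closed 3-component links by
$$
v_\theta(L)=
\begin{cases}
(ab)^M\,\theta(h_n(L)) & \text{if } ab\ne0,\\
0 & \text{if } ab=0.
\end{cases}
$$

\begin{proposition}\label{prop3}
The function $v_\theta$ is a Vassiliev invariant of order at most
$2M-1\le3n-3$.
\end{proposition}

\begin{proof}
Choose a basis of the Lie necklaces in $x,y,z$ that is homogeneous in each
letter and contains the necklaces of length 2. Consider the generic series
$$
S=a\tr(xz)+b\tr(yz)+\sum_Tc_T\,T,
$$
where $T$ runs over the basis elements other than $\tr(xz)$, $\tr(yz)$ and the
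three squares. Its reduction $H$ is defined over the ring
$\Q[a^{\pm1},b^{\pm1},c_T]$. We first find out which monomials can occur in the
coefficients of $H_n$.

Introduce a $\Z^4$-valued weight. The letters $x,y,z$ have weights
$-e_1,-e_2,-e_3$. The coefficient of a necklace that contains $x,y,z$
respectively $p,q,s$ times has weight $(p,q,s,1)$. Then $S$ is homogeneous of
weight $e_4$, and $t_1/a$, $t_2/b$ have the same weight $-e_3$ as $z$. By
induction on the degree in (\ref{rec}), the same is true of $u_1,u_2$, and
$\rho_u$ preserves weights. Hence $w$, $ax$, $by$ have weight $e_3+e_4$. The
conjugating elements of Lemma \ref{straight} have weight 0, so $X$ and $Y$ also
have weight $e_3+e_4$. Finally, $DX$ and $DY$ have weight $e_4$. It follows
that the coefficients of $H_n$ have weight
$$
e_4-n(e_3+e_4)=(0,0,-n,1-n).
$$

Let $a^{\alpha}b^{\beta}c_{T_1}\cdots c_{T_r}$ be a monomial of this weight,
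where $T_k$ contains $x,y,z$ respectively $p_k,q_k,s_k$ times. Comparing the
four coordinates gives
\begin{equation}\label{wt}
\alpha=-\sum p_k,\quad \beta=-\sum q_k,\quad
\sum s_k=r-1,\quad \sum(p_k+q_k-1)=n-1 .
\end{equation}

By Lemma \ref{grad}, $p_k+q_k\ge2$ for all $k$. Hence $r\le n-1$. Let $r_0$ be
the number of indices with $q_k=0$. For these indices Lemma \ref{grad} gives
$s_k\ge2$, so that $2r_0\le r-1\le n-2$. For the other indices
$p_k\le p_k+q_k-1$. Therefore
$$
-\alpha=\sum p_k\le n-1+r_0\le\lfloor3n/2\rfloor-2=M-1 .
$$
The same bound holds for $-\beta$. Thus $(ab)^M\theta(H_n)$ is a polynomial in
$a,b,c_T$, and it is divisible by $ab$. By Proposition \ref{prop2}, its value at
$S_\sigma$ is the value of $v_\theta$ on the closure of $\sigma$. This holds for
all string links $\sigma$, including those with $ab=0$.

By Proposition \ref{prop1}(a) and (\ref{wt}), every monomial of this polynomial
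is an invariant of $\sigma$ of order at most
$$
2M+\alpha+\beta+\sum(p_k+q_k+s_k-1)=2M+\sum s_k-r=2M-1 .
$$
Any singular closed link is the closure of a singular string link with the same
double points. So $v_\theta$ vanishes on singular links with $2M$ double points.
\end{proof}

\section{Concordance and satellites}

We use Stallings' theorem \cite{Sta} in its rational form. A map of connected
finite complexes that is an isomorphism on $H_1(\,\cdot\,;\Q)$ and onto on
$H_2(\,\cdot\,;\Q)$ induces an isomorphism of the Malcev Lie algebras of the
fundamental groups.

\begin{proposition}\label{prop4}
The invariant $v_\theta$ is preserved by concordance. If $L'$ is a satellite of
$L$ with winding numbers $k_1,k_2,k_3$, then
$$
v_\theta(L')=(k_1k_2)^Mk_3^{2M-n}\,v_\theta(L).
$$
\end{proposition}

\begin{proof}
The exteriors of two concordant links include into the exterior of the
concordance by homology isomorphisms, and their peripheral tori are homotopic
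there. This gives an isomorphism of their Malcev Lie algebras that respects the
peripheral pairs. Linking numbers are also preserved, so markings go to
markings. The first claim follows.

For the satellite we have $a'=k_1k_3a$ and $b'=k_2k_3b$. If $a'b'=0$, both sides
of the formula vanish. Assume that $a'b'\ne0$. The exterior of $L'$ is the union
of the exterior of $L$ and three spaces $P_i$, where $P_i$ is the exterior of
$L'_i$ in the tubular neighbourhood of $L_i$. Since $k_i\ne0$, the outer
boundary torus includes into $P_i$ by a rational homology isomorphism.

This has two consequences. First, the inclusion of the exterior of $L$ into that
of $L'$ is a rational homology isomorphism, so $\m(L)=\m(L')$. Second, the Malcev
Lie algebra of $P_i$ is abelian and equals $H_1(P_i;\Q)$. In this space
$\mu_i=k_i\mu'_i$ and $\lambda'_i=k_i\lambda_i$. Hence
$(\mu_i/k_i,\,k_i\lambda_i)$ is a peripheral pair of $L'$.

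It follows that if $(X,Y,t)$ is a marking of $L$, then $(k_3X,k_3Y,t/k_3)$ is a
marking of $L'$. The derivation is divided by $k_3$. Rewriting its component in
$\s_{n-1}$ in the new generators divides it further by $k_3^{n-1}$. So
$h_n(L')=k_3^{-n}h_n(L)$, and the formula follows.
\end{proof}

If the same exponent is wanted for all three components, multiply $v_\theta$ by
$\lk(L_1,L_2)^{M-n}$. The product scales by $(k_1k_2k_3)^{2M-n}$.

\section{Proof of the theorem}

It remains to show that the spaces $\CC_n$ are large and that the invariants
$v_\theta$ are independent.

\begin{lemma}\label{count}
We have $\dim\CC_n\ge\bigl(\frac12-o(1)\bigr)2^n/n^2$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $m_k$ be the dimension of the part of degree $k$ in $\Lie(X,Y)$. By Witt's
formula it is the number of aperiodic two-coloured necklaces of length $k$, so
$m_2=1$ and $m_k=2^k/k+O(2^{k/2})$. The map $(t_1,t_2)\mapsto[t_1,X]+[t_2,Y]$ is
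onto in every degree $k+1\ge2$. Hence, for $k\ge2$,
$$
d_k:=\dim\s_k=2m_k-m_{k+1}=\frac{2^{k+1}}{k(k+1)}+O(2^{k/2}).
$$
The space $\s_1$ is spanned by $\ad(X+Y)$. It is central, because special
derivations kill $X+Y$. So the commutators in $\s_k$ span a subspace of
dimension at most
$$
\sum_{2\le j\le k/2}d_j\,d_{k-j}.
$$
For fixed $j$, the ratio $d_{k-j}/d_k$ tends to $2^{-j}$. For large $k$ and all
$j\le k/2$, it is at most a constant times $2^{-j}$. By dominated convergence,
the above sum divided by $d_k$ tends to
$$
\sum_{j\ge2}d_j2^{-j}
=\sum_{j\ge2}\Bigl(\frac{m_j}{2^{j-1}}-\frac{m_{j+1}}{2^{j}}\Bigr)
=\frac{m_2}{2}=\frac12 .
$$
Now take $k=n-1$.
\end{proof}

\begin{lemma}\label{indep}
If $\theta$ runs over a basis of $\CC_n^*$, then the invariants $v_\theta$ are
algebraically independent.
\end{lemma}

\begin{proof}
Take a string link $\sigma$ with $a=b=1$, and a Lie necklace $K(x,y)$ of length
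$n$ with integral derivatives. Let $\sigma'$ be given by Proposition
\ref{prop1}(c). We follow the reduction when $S_\sigma$ is replaced by
$S_{\sigma'}$.

In degrees less than $n-1$, the elements $u_1,u_2$ do not change. In degree
$n-1$ they change by $\partial_xK$ and $\partial_yK$. The series $t_3$, and with
it $w$, changes only in degrees $\ge n$. Hence so do $X$ and $Y$. Since $D$
raises the degree, such a change of generators does not affect its component in
$\s_{n-1}$. Therefore $H_n$ changes by exactly $K(X,Y)$.

The necklaces $K$ form a lattice of full rank in $\T_n$. So the values of $h_n$
on links with $a=b=1$ contain a translate of a lattice of full rank in $\CC_n$.
This set is Zariski dense, and on these links $v_\theta=\theta(h_n)$.
\end{proof}

Given $d$, put $n=\lfloor d/3\rfloor+1$. By Proposition \ref{prop3}, all
the invariants $v_\theta$ with $\theta\in\CC_n^*$ have order at most $d$. By
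Lemmas \ref{count} and \ref{indep}, there are at least
$$
\bigl(\tfrac12-o(1)\bigr)\frac{2^n}{n^2}\ \ge\
\bigl(\tfrac92-o(1)\bigr)\frac{2^{d/3}}{d^2}
$$
algebraically independent ones among them. Proposition \ref{prop4} gives the
remaining properties, with $M'=2M-n$. For $p>3$, evaluate these invariants on the
sublink formed by the first three components. The Theorem is proved.

\section{Related open problems}

\textbf{Problem 1.} Does $\dim V_d(p)$ grow exponentially for $p=1$ and $p=2$?
\smallskip

\textsl{Remark.} The algebra $\m(L)$ is abelian for knots, and also for
2-component links with non-zero linking number. Our method therefore gives
nothing in these cases.
\medskip

\textbf{Problem 2.} What is the exact rate of growth of the finite type
concordance invariants of closed $p$-component links, $p\ge3$?
\smallskip

\textsl{Remark.} By \cite{HM}, their symbols vanish on all diagrams with a loop,
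which gives an exponential upper bound. We have no reason to think that the base
$2^{1/3}$ is optimal, and our bound does not improve as $p$ grows.
\medskip

\textbf{Problem 3.} Do the invariants $v_\theta$ have asymptotic versions for
divergence-free vector fields, in the sense of \cite{Arn}?
\smallskip

\textsl{Remark.} Proposition \ref{prop4} gives the homogeneity that such a
construction needs, but we have not proved that any limit exists. The space
$\CC_4$ is one-dimensional, and $(ab)^4h_4$ is a polynomial of order 7 which is
homogeneous of degree 4 in each component; compare (\ref{ex}). We expect it to
be essentially the invariant of \cite{Akh}, but have not checked this.

\end{document}
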